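\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}

\title{Global weak solutions of the compressible Brinkman system:\\
Osgood's condition is the sharp requirement on the pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which moduli of continuity of a non-monotone pressure guarantee weak solutions of the compressible Brinkman system on the torus. Global solutions exist for all finite energy data if the internal energy tends to infinity with the density and the pressure satisfies a local one-sided Osgood condition. No power bound on the pressure or on its derivative is needed. Conversely, for every concave modulus violating Osgood's condition, we construct a pressure with that local modulus and a bounded initial density for which there is no weak solution on any time interval. This happens in every dimension and without external force.
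\end{abstract}

\section{Introduction}

Slow compressible flows in tissues and porous media are often described by
\[
\partial_t\rho+\dv(\rho u)=0,\qquad -\mu\Delta u+\alpha u+\nabla P(\rho)=S,
\]
where $\mu,\alpha>0$ and the pressure $P$ need not be monotone. Bresch and Jabin \cite{BJ1} obtained global weak solutions on the torus when, for some $\gamma>1$,
\begin{equation}\label{growth}
C^{-1}\rho^\gamma-C\le P(\rho)\le C\rho^\gamma+C
\end{equation}
and $|P'(\rho)|\le C\rho^{\gamma-1}$. Their method goes beyond the theory of Lions \cite{Li} and Feireisl \cite{Fe}. It was developed in \cite{BJ2} and applied to related systems in \cite{BJW,CMP}. For $\alpha=0$, $S=0$ and bounded initial densities, Szlenk \cite{Sz} proved existence and uniqueness without the bound on $P'$, for unbounded $C^1$ pressures that are bounded below and dominated by the potential energy. Anisotropic viscosities with $P=a\rho^\gamma$ are treated in \cite{BB}. In these works the non-monotone part of the pressure is locally Lipschitz in the density.

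The weak formulation and the energy estimate make sense for any continuous $P$. One may therefore ask whether continuity and coercivity suffice, as in Peano's theorem. We show that they do not, and that the threshold is Osgood's condition. The existence result removes all the growth hypotheses of \cite{BJ1} except for coercivity of the energy. The nonexistence result realizes, inside the unforced system, a failure of Peano's theorem of the kind found by Yorke \cite{Yo} and Godunov \cite{Go} for abstract equations in Hilbert space.

\section{Equations and main results}

Let $\T^d=\R^d/\mathbb Z^d$, $d\ge1$, and $Q_T=(0,T)\times\T^d$, with $T>0$ arbitrary.

\subsection{Statements of the results}

We consider
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\qquad \rho|_{t=0}=\rho_0,\\
&-\mu\Delta u+\alpha u+\nabla P(\rho)=S,
\end{aligned}\right.
\end{equation}
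where $P\in C([0,\infty))$ and $P(0)=0$. Set
\[
e(\rho)=\int_1^\rho\frac{P(s)}{s^2}\,ds,\qquad H(\rho)=\rho\, e(\rho).
\]
The function $H$ is continuous on $[0,\infty)$, with $H(0)=0$. A \emph{modulus} is a continuous nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ vanishing exactly at $0$. It is an \emph{Osgood modulus} if $\int_0^1dr/\omega(r)=\infty$. Our hypotheses are
\begin{equation}\label{H1}
e(\rho)\longrightarrow+\infty\quad\text{as }\rho\to\infty,
\end{equation}
and that every compact interval $I\subset(0,\infty)$ has an Osgood modulus $\omega_I$ with
\begin{equation}\label{H2}
P(a)-P(b)\le\omega_I(b-a)\qquad\text{for }a\le b\text{ in }I.
\end{equation}
For instance, \eqref{H2} holds for the sum of a continuous nondecreasing function and a locally log-Lipschitz one.

Let $\cB$ be the set of $b\in C^1([0,\infty))$ that are constant near infinity. A \emph{weak solution} is a pair with
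\[
0\le\rho\in C([0,T];L^1),\quad \rho(0)=\rho_0,\quad \int\rho(t)=\int\rho_0,\quad
u\in L^2(0,T;H^1),\quad P(\rho)\in L^2(Q_T),
\]
which satisfies in $\mathcal D'(Q_T)$ the second equation of \eqref{sys} and
\begin{equation}\label{ren}
\partial_tb(\rho)+\dv(b(\rho)u)+(\rho b'(\rho)-b(\rho))\dv u=0\qquad\text{for all }b\in\cB.
\end{equation}

\begin{theorem}\label{th1}
Assume \eqref{H1} and \eqref{H2}. Let $S\in L^2(0,T;H^{-1})$, and let $0\le\rho_0\in L^1$ with $H(\rho_0)\in L^1$. Then \eqref{sys} has a weak solution, and for every $t\in[0,T]$
\begin{equation}\label{energy}
\int H(\rho(t))+\int_0^t\!\!\int(\mu|\nabla u|^2+\alpha|u|^2)=\int H(\rho_0)+\int_0^t\langle S,u\rangle .
\end{equation}
If moreover $P(\rho)\ge C^{-1}\rho^\gamma-C$ for some $\gamma\ge1$, then $\rho\in L^{2\gamma}(Q_T)\cap C([0,T];L^\gamma\text{ weak})$ and the continuity equation holds in $\mathcal D'(Q_T)$.
\end{theorem}

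\begin{theorem}\label{th2}
Let $d\ge1$, $\mu,\alpha>0$ and $\gamma>1$. Let $\omega$ be a concave modulus with $\int_0^1dr/\omega(r)<\infty$. There are an initial density $0<\rho_0\le1$ and a pressure $P\in C([0,\infty))$, with $P(0)=0$, such that:
\begin{itemize}
\item[(i)] $P$ satisfies \eqref{growth}, is locally Lipschitz on $(0,\infty)\setminus\{1\}$, and belongs to $W^{1,p}_{\rm loc}(0,\infty)$ for all $p<\infty$;
\item[(ii)] on every compact interval $I\subset(0,\infty)$,
\begin{equation}\label{mod}
|P(a)-P(b)|\le C_I\,\omega(|a-b|);
\end{equation}
\item[(iii)] for every $T>0$, system \eqref{sys} with $S=0$ has no weak solution on $[0,T]$.
\end{itemize}
\end{theorem}

Together, the two theorems give the following equivalence.

\begin{corollary}
Fix $\gamma>1$ and a concave modulus $\omega$. System \eqref{sys} has a weak solution for every pressure satisfying \eqref{growth} and \eqref{mod}, and all data as in Theorem \ref{th1}, if and only if $\omega$ is an Osgood modulus. The same equivalence holds if only $S=0$ and bounded $\rho_0$ are allowed.
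\end{corollary}

\begin{remark}
Theorem \ref{th1} contains the existence theorem of \cite{BJ1}. It also covers $\gamma=1$, exponential growth, and pressures unbounded from below. By Lemma \ref{DL}(ii), Theorem \ref{th2} excludes every solution in the class of \cite{BJ1}, whether or not it satisfies an energy inequality.
\end{remark}

\begin{remark}
Sharpness is meant among moduli of continuity: we do not claim that every pressure violating \eqref{H2} leads to nonexistence. In Theorem \ref{th2}, $\rho_0$ is not bounded away from zero, and \eqref{mod} is not claimed uniformly up to the vacuum.
\end{remark}

\subsection{Notation}

Dividing the second equation by $\mu$, we assume $\mu=1$. We write $\|\cdot\|$ for the spatial $L^2$ norm. We fix a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, with $|\chi'|\le2$.

The operator $K=\alpha(\alpha-\Delta)^{-1}$ is compact and injective on $L^2$, and $0\le K\le I$. Its kernel, also written $K$, is even and positive, has integral one, and belongs to $W^{1,1}$. Away from the origin it is smooth, with $|\nabla^iK(x)|\le C|x|^{2-d-i}$ for $i=1,2$. With $u_S=(\alpha-\Delta)^{-1}S$, the velocity and the effective flux are
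\begin{equation}\label{flux}
u=u_S-\alpha^{-1}\nabla KP(\rho),\qquad G:=P(\rho)-\dv u=KP(\rho)-\dv u_S.
\end{equation}
Finally, $D_tw=\partial_tw+\dv(wu)-w\dv u$.

\section{The compactness criterion}

Formally $D_t\log\rho=G-P(\rho)$, and $G$ does not oscillate in space. Two values of an oscillating density at the same point thus solve the same scalar equation, for which \eqref{H2} gives forward uniqueness. We make this rigorous using the evolution equation of the Young measure, which is known from \cite{Se,PS}; see also \cite{Tz}. The weighted comparison of two values of the density is inspired by \cite{BJ1,BJ2}, and the function $\zeta$ below is of Yamada--Watanabe type \cite{YW}.

\begin{proposition}\label{crit}
Assume \eqref{H1} and \eqref{H2}. Let $u\in L^2(0,T;H^1)$ and $G\in L^2(Q_T)$. Let $\nu_{t,x}$ be a measurable family of probability measures on $[0,\infty)$ with $\langle\nu,s+P(s)^2\rangle\in L^1(Q_T)$. Suppose that for all $b\in\cB$
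\begin{equation}\label{kin}
\partial_t\langle\nu,b\rangle+\dv(\langle\nu,b\rangle u)=\langle\nu,(sb'-b)(G-P)\rangle,\qquad \langle\nu,b\rangle|_{t=0}=b(\rho_0).
\end{equation}
Then $\nu_{t,x}$ is a Dirac mass almost everywhere.
\end{proposition}

\begin{proof}
Put $\rho=\langle\nu,s\rangle$, $\overline P=\langle\nu,P\rangle$ and $g(\xi)=P(\exp\xi)$. The choice $b=1$ gives $\dv u=\overline P-G$. Define a measure $\pi_{t,x}$ on $\R$, of mass $\rho$, by $\langle\pi,\varphi\rangle=\int_{s>0}s\varphi(\log s)\,d\nu$. By \eqref{kin},
\begin{equation}\label{pi}
(D_t+\dv u)\langle\pi,\varphi\rangle=\langle\pi,\varphi'(G-g)\rangle\qquad\text{for }\varphi\in C^1_c(\R).
\end{equation}

\smallskip\noindent\emph{First step: the weight.} Set
\begin{equation}\label{etilde}
\tilde e(s)=\int_1^s\frac{1+|P(\sigma)|}{\sigma^2}\,d\sigma,\qquad \psi(\log s)=\chi(\tilde e(s)/R).
\end{equation}
The function $\tilde e$ tends to $-\infty$ at $0$ and, by \eqref{H1}, to $+\infty$ at infinity. Hence $\psi\in C^1_c(\R)$, and $\psi\to1$ pointwise as $R\to\infty$. Since $s|\psi'(\log s)|\le2(1+|P(s)|)/R$, the functions $m=\langle\pi,\psi\rangle$ and $\mathcal E=\langle\pi,|\psi'|\,|G-g|\rangle$ satisfy
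\begin{equation}\label{m}
|(D_t+\dv u)m|\le\mathcal E,\qquad \int_{Q_T}\mathcal E\le C/R .
\end{equation}

\smallskip\noindent\emph{Second step: positive values.} By \eqref{H2}, there is an Osgood modulus $\omega_R$ such that $g(\xi')-g(\xi)\le\omega_R(\xi-\xi')$ for $\xi'\le\xi$ in the support of $\psi$. Put $\delta=1/R$. Because $\int_0^\delta dr/\omega_R=\infty$, there is an even $C^1$ function $\zeta$ with
\[
\zeta(0)=0,\qquad \zeta=1\text{ on }[\delta,\infty),\qquad 0\le\zeta'\le\delta/\omega_R\text{ on }(0,\infty).
\]
Let
\[
Q=\iint\psi(\xi)\psi(\xi')\zeta(\xi-\xi')\,d\pi(\xi)\,d\pi(\xi').
\]
Then $0\le Q\le m^2$. Approximate $\zeta$ by polynomials, locally in $C^1$, and apply the product rule of Lemma \ref{DL}(i) to \eqref{pi}. In the limit we get $Q|_{t=0}=0$ and, since $G$ cancels in the term containing $\zeta'$,
\[
(D_t+2\dv u)Q\le2m\mathcal E+\iint\psi(\xi)\psi(\xi')\zeta'(\xi-\xi')\bigl(g(\xi')-g(\xi)\bigr)d\pi\,d\pi\le2m\mathcal E+\delta m^2 .
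\]
The left-hand side is in $L^1$, so the chain rule gives
\[
(D_t+\dv u)\frac{Q}{m+\delta}\le3\mathcal E+\delta m+\delta|\dv u|.
\]
Consequently $\int_{Q_T}Q/(m+\delta)\le C/R$. By Fatou's lemma, $(\pi\otimes\pi)\{\xi\ne\xi'\}=0$ almost everywhere on $\{\rho>0\}$. There, the restriction of $\nu$ to $(0,\infty)$ is a single atom.

\smallskip\noindent\emph{Third step: the vacuum.} Let $v=\nu(\{0\})$. Take $b(s)=\chi(s/\eps)$ in \eqref{kin} and let $\eps\to0$. This gives $D_tv=-\overline Pv$, with initial value $\one_{\{\rho_0=0\}}$. Then
\[
D_t\frac v{v+\eps}=-\overline P\frac{\eps v}{(v+\eps)^2}\longrightarrow0\quad\text{in }L^1(Q_T),
\]
so $V=\one_{\{v>0\}}$ solves $D_tV=0$ with the same initial value. As $mV$ vanishes initially, \eqref{m} yields $\int_{Q_T}mV\le C/R$. Hence $\rho V=0$, and $\nu$ is a Dirac mass on $\{\rho>0\}$. On $\{\rho=0\}$ we have $\nu=\delta_0$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

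We treat in turn the energy estimates, the stability of solutions, and their approximation.

\subsection{Energy estimates and control of the pressure}

Every weak solution with $H(\rho_0)\in L^1$ satisfies \eqref{energy}. Indeed, take $b=H\chi(\tilde e/R)\in\cB$, with $\tilde e$ from \eqref{etilde}. Since $|e|\le|\tilde e|$, the function
\[
sb'-b=P\chi(\tilde e/R)+\frac eR(1+|P|)\chi'(\tilde e/R)
\]
is bounded by $C(1+|P|)$, and it converges pointwise to $P$. By \eqref{H1}, $H$ is bounded below. Integrating \eqref{ren}, Fatou's lemma shows that $H(\rho(t))\in L^1$. Dominated convergence then gives
\[
\int H(\rho(t))-\int H(\rho_0)=-\int_0^t\!\!\int P(\rho)\dv u.
\]
Testing the second equation with $u$ yields \eqref{energy}.

The second equation also bounds $\|P(\rho)-\int P(\rho)\|$. With $M=\int\rho_0$, the set $\{\rho\le2M\}$ has measure at least $1/2$, and this controls the mean. Thus
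\begin{equation}\label{PL2}
\|P(\rho)\|\le C\Bigl(\|u\|_{H^1}+\|S\|_{H^{-1}}+\max_{[0,2M]}|P|\Bigr).
\end{equation}

\subsection{Stability of weak solutions}

\begin{proposition}\label{stab}
Let $P$ satisfy \eqref{H1} and \eqref{H2}. Let $(\rho_k,u_k)$ be weak solutions with continuous pressures $P_k\to P$ locally uniformly on $[0,\infty)$, forces $S_k\to S$ in $L^2H^{-1}$, and initial data converging to $\rho_0$ in $L^1$. Assume that $u_k$ is bounded in $L^2H^1$, that $P_k(\rho_k)$ is bounded in $L^2(Q_T)$, and that
\begin{equation}\label{equi}
\lim_{R\to\infty}\limsup_k\,\sup_t\int_{\{\rho_k>R\}}\rho_k=0.
\end{equation}
Then a subsequence converges, strongly in $L^1(Q_T)$ for $\rho_k$ and weakly in $L^2H^1$ for $u_k$, to a weak solution of \eqref{sys}.
\end{proposition}

\begin{proof}
Extract a subsequence such that $u_k\rightharpoonup u$, the effective fluxes $G_k$ converge weakly in $L^2$ to $G$, and $\rho_k$ generates a Young measure $\nu$. For bounded continuous $b$,
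\[
b(\rho_k)P_k(\rho_k)\rightharpoonup\langle\nu,bP\rangle,
\]
because the contribution of $\{\rho_k>R\}$ is $O(R^{-1/2})$ in $L^1$. By truncation, $\langle\nu,s+P^2\rangle\in L^1(Q_T)$.

For $b\in\cB$, the sequence $b(\rho_k)$ is bounded, and its time derivative is bounded in $L^2H^{-1}$. It therefore converges in $C([0,T];H^{-1})$. By \eqref{flux}, $G_k$ is the sum of a sequence bounded in $L^2H^1$ and a sequence converging strongly in $L^2$. Hence
\[
b(\rho_k)u_k\rightharpoonup\langle\nu,b\rangle u,\qquad b(\rho_k)G_k\rightharpoonup\langle\nu,b\rangle G .
\]
By uniform approximation, the second limit also holds with $sb'-b$ in place of $b$. Passing to the limit in \eqref{ren} gives \eqref{kin}.

By Proposition \ref{crit}, $\nu=\delta_\rho$. So $\rho_k\to\rho$ in measure, and in $L^1$ by \eqref{equi}, and the limit solves the equations. Lemma \ref{DL}(i) gives $b(\rho)\in C([0,T];L^1)$. By \eqref{equi}, $\rho$ is a limit of such functions in $L^\infty L^1$. It is therefore continuous in $L^1$, with the right initial value and mass.
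\end{proof}

\subsection{Construction of approximate solutions}

Let $s_k$ minimize $e$ on $[k,\infty)$, so that $P(s_k)\ge0$. Choose a Lipschitz function $P_k$ with
\[
P_k(0)=0,\qquad |P_k-P|\le1/k\text{ on }[0,s_k],\qquad P_k=P(s_k)\text{ on }[s_k,\infty).
\]
For large $k$ we have $H(\min(\rho_0,s_k))\le H(\rho_0)$. Hence there are Lipschitz data $0<\rho_{0,k}\le s_k$ converging to $\rho_0$ in $L^1$, with $\int H(\rho_{0,k})\le C$. Choose also smooth forces $S_k\to S$.

Fix $k$. Given a Lipschitz function $\ell$, define $u$ by \eqref{flux} with force $S_k$ and pressure $P_k(\exp\ell)$. Then $u$ and $\dv u$ are bounded independently of $\ell$. If $2+\|\nabla\ell(t)\|_\infty\le N$, then
\[
\|\nabla\dv u(t)\|_\infty\le CN,\qquad \|\nabla u(t)\|_\infty\le C\log N.
\]
For the second bound, split $\nabla K$ smoothly at radius $1/N$, and put the remaining derivative on the pressure in the inner part and on the kernel in the outer part. Let $\tilde\ell$ solve
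\[
\partial_t\tilde\ell+u\cdot\nabla\tilde\ell=-\dv u,\qquad \tilde\ell(0)=\log\rho_{0,k}.
\]
Take $N'=C_1N\log N$, with $N(0)$ and $C_1$ large, and then $C_2$ large. The map $\ell\mapsto\tilde\ell$ preserves the set
\[
\{\ell:\ \ell(0)=\log\rho_{0,k},\ \ 2+\|\nabla\ell(t)\|_\infty\le N(t),\ \ \|\partial_t\ell\|_\infty\le C_2\}.
\]
This set is convex and compact for the uniform norm, and the map is continuous on it by the method of characteristics. Schauder's theorem gives a solution $(\rho_k,u_k)$ with $\rho_k$ positive and Lipschitz. By the ordinary chain rule it satisfies \eqref{energy}, with the energy $H_k=se_k$ of $P_k$.

We have $|H_k-H|\le|s-1|/k$ on $[0,s_k]$, and $e_k(s)\ge e(\min(s,s_k))-1$ for $s\ge1$. In particular $H_k\ge-C(1+s)$. The energy identity thus bounds $u_k$ in $L^2H^1$ and $H_k(\rho_k)$ in $L^\infty L^1$. Now \eqref{H1} gives \eqref{equi}, and \eqref{PL2} bounds the pressures. Proposition \ref{stab} provides a weak solution. The last assertions of Theorem \ref{th1} follow from \eqref{energy}, from $P(\rho)\in L^2(Q_T)$, and from Lemma \ref{DL}(ii). \qed

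\section{Proof of Theorem \ref{th2}}

When $S=0$, the Jacobian $J$ of the flow satisfies $\partial_t\log J=(I-K)P(\rho)$ along trajectories. We place small bumps in the graph of $P$, accumulating at $\rho=1$. The particles of a set $E$ are steered through these bumps in infinitely many steps, accumulating at $t=0$. Most steps double the deviation of $\log J$ from a prescribed value. Their total duration can be finite because $\omega$ is not Osgood. Occasional steps insert a fine oscillation, unless an oscillation is already present. A solution would then have to oscillate with a fixed amplitude at arbitrarily fine scales, which is impossible.

We first study this mechanism in a model without transport. We then encode it in $P$, and arrange for the fluid outside $E$ to do the steering.

\subsection{A model dynamics}

Sets and functions on $\T$ are identified with sets and functions on $\T^d$ depending only on $x_1$. No such symmetry is assumed for the unknowns.

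Construct Cantor sets $A\subset[0,1/4]$ and $B\subset[1/2,3/4]$ by removing, at level $n\ge1$, a middle interval of length $4^{-n-1}$ from each remaining interval. Both have measure $1/8$. The intervals remaining at level $n$ are called \emph{cells}. Their lengths are at most $2^{-n}$, and their mutual distances are at least $4^{-n-1}$. Let $\mathcal U_m$ be the finite family of intersections of $A$ with unions of cells of level $m$. Let $r_n=\pm1$ alternate on the cells of level $n$. For $n>m$ and $U\in\mathcal U_m$, the function $r_n\one_U$ has a periodic primitive bounded by $2^{-n}$. Hence
\begin{equation}\label{rad}
\|K(r_n\one_U)\|\le C2^{-n}.
\end{equation}

Set $E=A\cup B$, $K_E=\one_EK\one_E$, and $L=I-K_E$ on $L^2(E)$. The norm of $K_E$ on every $L^p(E)$ is at most $\kappa=\|K\one_E\|_\infty<1$. Thus $1-\kappa\le L\le1$. Also $K_E$ is injective, and
\begin{equation}\label{harnack}
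0<c_0\le K(x-y)\le C_0\qquad\text{for }x\in A,\ y\in B.
\end{equation}

A \emph{profile} of level $n$ and complexity $\Lambda$ is a function $F(x,\zeta)$ on $E\times\R$ with three properties: it is independent of $x$ on each cell of level $n$; it is bounded by $\Lambda$ and $\Lambda$-Lipschitz in $\zeta$; and at most $\Lambda$ different functions $F(x,\cdot)$ occur. Its \emph{move} is the time-one map of
\begin{equation}\label{move}
\dot z=LF(x,z)\qquad\text{in }L^2(E).
\end{equation}
By Gronwall's lemma, initial errors and time-integrated residuals in \eqref{move} are amplified by at most $\exp(\operatorname{Lip}_\zeta F)$. If $F$ is nonincreasing in $\zeta$, the factor is at most $(1-\kappa)^{-1/2}$, because the flow is nonexpansive for the norm $\langle L^{-1}z,z\rangle^{1/2}$.

Write $[\zeta]_a^b$ for the projection of $\zeta$ on $[a,b]$, and put
\[
\cC=\{z\in L^2(E):|z|\le\one_A\},\qquad \beta(z)=\int_A(1-|z|)_+ .
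\]
The functional $\beta$ is $1$-Lipschitz. Let $\cA$ be $1/2$ times the move with profile $(\log2)\one_A[\zeta]_{-2}^2$. This profile has complexity $2$.

\begin{lemma}\label{amp}
The map $\cA$ is nonexpansive, $\cA0=0$, and $\|\cA q-q\|\le\|K_Eq\|$ for $q\in\cC$. For every bounded sequence $(z_s)$, we have $\cA^sz_s\rightharpoonup0$ and $\dist(\cA^sz_s,\cC)\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
We have $\cA z=Z(\log2)/2$, where $\dot Z=L\operatorname{pr}_{2\cC}Z$, $Z(0)=z$, and $\operatorname{pr}$ denotes the nearest point projection. The vector field is $1$-Lipschitz. For $q\in\cC$, the curve $e^tq$ solves this equation with residual $e^tK_Eq$. This proves the first assertions.

Put $Q=Z-\operatorname{pr}_{2\cC}Z$ and $y=e^{-t}Z$. Then $\dot y=-e^{-t}(LQ+K_EZ)$. Since $\langle Q,Z\rangle\ge\|Q\|^2$ and $\langle K_EZ,Z\rangle\ge\|K_EZ\|^2$, we get
\[
\int_0^{\log2}\bigl(\|Q\|^2+\|K_EZ\|^2\bigr)dt\le4D(z),\qquad D(z):=\|z\|^2-\|\cA z\|^2.
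\]
It follows that $\sup_t\|y(t)-z\|+\|K_Ez\|\le CD(z)^{1/2}$. Averaging $\dist(y,\cC)\le\|Q\|+2e^{-t}-1$ over a final time interval of length $\eta$ gives
\[
\dist(z,\cC)\le C(D(z)/\eta)^{1/2}+C\eta.
\]
We conclude with the usual argument for asymptotic regularity. The numbers $\|\cA^{s+1}z-\cA^sz\|^2$ are nonincreasing, and their sum is at most $C\sum_sD(\cA^sz)\le C\|z\|^2$. Hence $D(\cA^sz)\le C\|z\|^2s^{-1/2}$. So $\dist(\cA^sz_s,\cC)$ and $\|K_E\cA^sz_s\|$ tend to zero. Weak convergence follows from the injectivity of $K_E$.
\end{proof}

\begin{lemma}\label{reset}
For each $\eps\in(0,1)$ there are $\delta>0$, $m\in\mathbb N$ and $\Gamma\ge2$ with the following property. For every $n>m$ there is a composition $\Pi$ of five moves, of level $n$ and complexity $\Gamma$, such that each $q\in\cC$ has a set $U\in\mathcal U_m$ for which $q^\sharp=r_n\one_U+q\one_{A\setminus U}$ satisfies
\[
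\|\Pi q-q^\sharp\|\le\eps+C\|K(q\one_U)\|,\qquad \beta(q^\sharp)\le\eps,\qquad q^\sharp=q\ \text{ if }\beta(q)\le\delta.
\]
The constant $C$ depends only on $\alpha$ and $d$.
\end{lemma}

\begin{proof}
The set $B$ is used to measure $\beta(q)$. Let $\eta\in(0,1/2]$, $m$ and $M\ge1$ be parameters. All constants $c,C$ below are independent of them.

\smallskip\noindent\emph{Move 1: $F=-\eta\one_A(1-|\zeta|)_+$.} The image $q'$ of $q$ satisfies $|q'-q|\le2\eta\le1$. Along the flow $|\dot\beta|\le2\eta\beta$. By \eqref{harnack}, $c\eta\beta(q)\le q'\le\min(1,C\beta(q))$ on $B$.

\smallskip\noindent\emph{Move 2: $F=M\one_B[\zeta]_0^{e^M}$.} On $B$ we have $\dot z\le Mz_+$, so the upper truncation is inactive. The integral $\int_Bz_+$ is nondecreasing, because $K$ is a contraction of $L^1$. The resulting state is $q'+LV$, where $V=\int_0^1F\,dt$ and $\lambda=\int V$ satisfy
\begin{equation}\label{lambda}
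0\le V\le Me^M\one_B,\qquad cM\eta\,\beta(q)\le\lambda\le CMe^M\beta(q).
\end{equation}
On $A$ we have $c_0\lambda\le-LV\le C_0\lambda$.

\smallskip\noindent\emph{Move 3.} Choose $10\le\vartheta_1<\dots<\vartheta_{2^m}$ so that the intervals $[(\vartheta_i-5)/C_0,(\vartheta_i+5)/c_0]$ are disjoint. On the part $A_i$ of $A$ in its $i$-th cell of level $m$, take $F=2r_n[-\zeta-\vartheta_i]_0^1$. On $B$ take $F=0$. Let $U$ be the union of the $A_i$ with $c_0\lambda\ge\vartheta_i+5$.

Along the curve $q'+LV+2tr_n\one_U$, the profile equals $2r_n$ on $U$. It vanishes on the $A_i$ with $C_0\lambda\le\vartheta_i-5$. At most one $A_i$ is of neither kind. By \eqref{rad}, this curve solves \eqref{move} with a residual of norm at most $C2^{-m/2}$. As $F$ is $2$-Lipschitz, the resulting state is within $C(\eta+2^{-m/2})$ of $q+2r_n\one_U+LV$.

\smallskip\noindent\emph{Move 4: $F=-M'\one_B[\zeta]_{-2Me^M}^{2Me^M}$,} where $M'$ satisfies $Me^Me^{-(1-\kappa)M'}\le\eta$. The solution starting from $q+2r_n\one_U+LV$ is
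\[
q+2r_n\one_U+LV(t),\qquad V(t)=e^{-M't(I-\one_BK\one_B)}V,
\]
and $\|V(1)\|_\infty\le\eta$. The profile is nonincreasing, so the actual state is within $C(\eta+2^{-m/2})$ of $q+2r_n\one_U$.

\smallskip\noindent\emph{Move 5: $F=-M'\one_A\bigl[\zeta-[\zeta]_{-1}^1\bigr]_{-2}^2$.} This profile is also nonincreasing. The curve $q^\sharp+e^{-M't}(q+r_n)\one_U$ starts from $q+2r_n\one_U$. Since $r_n(q+r_n)\ge0$, it solves \eqref{move} with residual $-M'e^{-M't}K_E((q+r_n)\one_U)$. Altogether,
\[
\|\Pi q-q^\sharp\|\le C(\eta+2^{-m/2})+C\|K(q\one_U)\|.
\]

Choose $\eta$ and $m$ so that the first term is at most $\eps$. By \eqref{lambda}, we can choose $M$ so that $\beta(q)\ge\eps$ implies $U=A$. We then choose $\delta$ so that $\beta(q)\le\delta$ implies $U=\emptyset$. Finally, $\beta(q^\sharp)\le\beta(q)$ always holds, and $\beta(q^\sharp)=0$ if $U=A$.
\end{proof}

\subsection{A scheme without bounded orbits}

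Define
\[
\sigma_j=\frac{2^{-j}}{\omega(2^{-j})}+\frac1{j^2},\qquad
\hat\sigma_j=\sum_{i=1}^j2^{i-j}\sigma_i,\qquad
\Theta(j)=\Bigl(\sum_{i\ge j}\hat\sigma_i\Bigr)^{1/2}.
\]
Since $\omega$ is not Osgood, $\sum\sigma_j<\infty$. Thus $\Theta(j)$ decreases to $0$, and $\Theta(j)\ge1/j$. Let $n_j$ be the integer with $j^4\le2^{n_j}<2j^4$.

Set $\eps_1=1/2$ and $\eps_{k+1}=\min(\eps_k/2,\delta_k/4)$, where $\delta_k,m_k,\Gamma_k$ are given by Lemma \ref{reset} for $\eps_k$. Starting from $j_0=1$ and $m_0=0$, choose $j_k>j_{k-1}$ so large that
\begin{equation}\label{J1}
n_{j_k}>m_k,\qquad \Gamma_k2^{j_{k-1}-j_k}\le2^{-k},\qquad e^{8\Gamma_k}\Theta(j_k)\le\eps_k/k.
\end{equation}
We also require that, whenever $\|z\|\le k+5\Gamma_k$, the points $\hat z=\cA^{j_k-j_{k-1}}z$ and $q=\operatorname{pr}_\cC\hat z$ satisfy
\begin{equation}\label{J2}
\|\hat z-q\|+\|K(q\one_U)\|\le j_{k-1}^{-2}\qquad\text{for all }U\in\mathcal U_{m_{k-1}}.
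\end{equation}
This is possible by Lemma \ref{amp} and the compactness of $K$. Let $\Pi_k$ be the map of Lemma \ref{reset} for $\eps=\eps_k$ and $n=n_{j_k}$.

\begin{proposition}\label{noorbit}
There is no bounded sequence $(w_k)$ in $L^2(E)$ such that, for some $C$ and all large $k$,
\begin{equation}\label{orbit}
\|w_{k-1}-\cA^{j_k-j_{k-1}}\Pi_kw_k\|\le C\,\Theta(j_{k-1}).
\end{equation}
\end{proposition}

\begin{proof}
Suppose there is one, and let $k$ be large. Put $\hat w_{k-1}=\cA^{j_k-j_{k-1}}\Pi_kw_k$ and $q_k=\operatorname{pr}_\cC\hat w_k$. Since $\Pi_k$ displaces points by at most $5\Gamma_k$, \eqref{J2} applies. It gives $\|w_k-q_k\|\le C\Theta(j_k)$, and $\|K(q_k\one_U)\|\le j_k^{-2}$ for $U\in\mathcal U_{m_k}$.

The map $\Pi_k$ is $e^{5\Gamma_k}$-Lipschitz. Hence \eqref{J1} and Lemma \ref{reset} give $\|\Pi_kw_k-q_k^\sharp\|\le2\eps_k$. By \eqref{rad}, $\|Kq_k^\sharp\|\le Cj_k^{-2}$. Lemma \ref{amp} then yields
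\[
\|\cA^{j_k-j_{k-1}}q_k^\sharp-q_k^\sharp\|\le C/j_k\le\eps_k,\qquad
\|q_{k-1}-q_k^\sharp\|\le\|\hat w_{k-1}-q_k^\sharp\|\le3\eps_k.
\]
Thus $\beta(q_{k-1})\le4\eps_k\le\delta_{k-1}$, and so $q_{k-1}^\sharp=q_{k-1}$. This holds for all large $k$, whence $\|q_{k-1}-q_k\|\le3\eps_k$. The sequence $q_k$ therefore has a strong limit $q$, with $Kq=0$ and $\beta(q)=0$. But $Kq=0$ forces $q=0$, whereas $\beta(0)=1/8$.
\end{proof}

\subsection{The pressure near $\rho=1$}

\emph{The steps.} Step $j$ consists of six moves. The first five are those of $\Pi_k$ if $j=j_k$, and have zero profile otherwise. The sixth is the move defining $\cA$. The complexity is $\Lambda_j=\Gamma_k$ if $j=j_k$, and $\Lambda_j=2$ otherwise. Set $\tau_j=4\Lambda_j\sigma_j$. By \eqref{J1}, $\sum\tau_j<\infty$ and $\Lambda_j\le j$ for large $j$.

Each move of step $j$ is allotted a \emph{plateau} of duration $\tau_j$, between two \emph{ramps} of duration $j^{-4}$. Step $j$ thus occupies $[t_j,t_{j-1}]$, where
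\[
t_j=6\sum_{i>j}(\tau_i+2i^{-4})\longrightarrow0.
\]
We only use steps $j\ge j_*$, with $j_*$ sufficiently large. In particular $t_{j_*-1}\le1$.

\smallskip\noindent\emph{The bumps.} Let $b_j=j^52^{-j}$. To each of the at most $6j$ functions $F(x,\cdot)$ occurring in step $j$, associate a centre $c$ and a bump
\[
c+2^{-j}\zeta\longmapsto2^{-j}\tau_j^{-1}F(x,\zeta)\chi(\zeta/j^3).
\]
There is room to choose the intervals $\{|\xi-c|\le2j^32^{-j}\}$ disjoint and contained in $(b_j,b_{j-1})\subset(0,1)$. Let $f$ be the sum of all the bumps.

A bump of step $j$ is bounded by $j^22^{-j}$ and is $j^2$-Lipschitz. By concavity of $\omega$, its increments over a distance $r$ are at most
\[
\frac{\min(r,2^{-j})}{2\sigma_j}\le\frac12\,\omega(2^{-j})\min(2^jr,1)\le\frac12\,\omega(r).
\]
Since the supports are disjoint, $f$ has modulus $\omega$. It is locally Lipschitz away from $0$. It belongs to $W^{1,p}$ for all $p<\infty$, because $\sum j^{2p}b_j<\infty$. Moreover, for every fixed $M$,
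\begin{equation}\label{fb}
|f(\xi)|\le|\xi|,\qquad |f(\xi)|\le C_Mj^22^{-j}\quad\text{if }\xi\le Mb_j.
\end{equation}

\smallskip\noindent\emph{The steering function.} Consider a move of step $j$. For each cell of $A$ or $B$ of level $n_j$, let $x_0$ be its midpoint and $c$ the centre associated with the profile on that cell. Take the function $c\cosh(\sqrt\alpha(x-x_0))$ on the $4^{-n_j-3}$-neighbourhood of the cell, and cut it off smoothly within twice that distance. Sum over the cells. Multiply by a smooth cutoff in time, equal to $1$ on the plateau and vanishing near the outer ends of the ramps. All cutoffs are obtained by rescaling fixed ones.

This defines a smooth function $h$ on $[0,t_{j_*-1}]\times\T$, with $h(0)=0$. On $[0,t_{j-1}]$ we have $|h|\le Cb_j$, and each derivative of $h$ is $O(j^C2^{-j})$, with $C$ depending on its order.

Put $G^*=-\partial_th$. Let $X^*(t,y)$ be the flow of $-\alpha^{-1}\partial_xG^*$, and $J^*=\partial_yX^*$. On $[0,t_{j-1}]$,
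\begin{equation}\label{Xstar}
|X^*-y|+|J^*-1|\le Cj^C2^{-j}.
\end{equation}
So, for $j_*$ large, the particles starting in $E$ stay where $\partial_x^2G^*=\alpha G^*$. For these particles $\partial_t\log J^*=-G^*(t,X^*)$, and thus $\log J^*=h(t,y)+O(j^C4^{-j})$. As $\cosh(\sqrt\alpha(y-x_0))=1+O(j^{-8})$ on a cell, we obtain on $E$, during step $j$,
\begin{equation}\label{steer}
|\log J^*|\le Cb_j,\qquad |\log J^*-c|\le j^{-2}2^{-j}\quad\text{on the plateaus}.
\end{equation}

\subsection{Producing the effective flux without a force}

We now design the fluid outside $E$. We work in one dimension and regard the Lagrangian label $y$ as the evolution variable.

Fix a time interval $[0,\tau]$, with $\tau\le1$. A \emph{path} is a continuous solution $y\mapsto(X,G)(\cdot,y)\in C^\infty([0,\tau])^2$ of
\begin{equation}\label{path}
\partial_yX=J,\qquad \partial_yG=-\alpha J\,\partial_tX,\qquad X(0,y)=y,
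\end{equation}
where the control $y\mapsto J(\cdot,y)\in C^\infty([0,\tau])$ is piecewise continuous. Its \emph{size} and its \emph{pressure} are
\[
\sup_y\bigl(\|G(\cdot,y)\|_{C^1}+\|J(\cdot,y)-1\|_{C^2}\bigr),\qquad p=G+\partial_tJ/J.
\]
A \emph{layer} with law $\phi$ is an interval of labels on which $p=\phi(J)$, with $\phi\in C^\infty(\R)$. States $(X,G)(\cdot,y)$ are compared in $\mathcal X=C^2\times C^1$.

The pair $(X^*,G^*(t,X^*))$ is a path, which we call the \emph{target}. It is periodic, meaning that $X-y$ and $G$ are periodic in $y$. Its pressure vanishes on $E$, and its size on $[0,t_{j-1}]$ is $O(j^C2^{-j})$.

The first part of the next lemma is the classical chattering argument of control theory; see \cite{AC}.

\begin{lemma}\label{chatter}
\emph{(i)} There are absolute constants $c,C>0$ such that any path of size at most $w\in(0,c]$, on a compact interval of labels, can be approximated uniformly in $\mathcal X$ by paths with the same left end state, consisting of finitely many layers. These paths have size at most $Cw$, and their laws satisfy $|\phi|\le Cw$ and $|\phi'|\le C$.

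\emph{(ii)} Let $a<b$. Any smooth state at $a$ with $X(0)=a$, sufficiently close in $\mathcal X$ to that of the target, can be joined by a path to the state of the target at $b$. As the initial discrepancy tends to zero, this path and its control converge to those of the target, uniformly in $\mathcal X$ and $C^2$ respectively.
\end{lemma}

\begin{proof}
(i) For each $y$, put $J^\pm=J(\cdot,y)\pm2wt$. Then $|\partial_tJ^\pm|\ge w$, while $G+\partial_tJ^\pm/J^\pm$ has $C^1$ norm at most $Cw$. We may therefore write
\[
G+\partial_tJ^\pm/J^\pm=\phi_y^\pm(J^\pm),\qquad |\phi_y^\pm|\le Cw,\quad |(\phi_y^\pm)'|\le C.
\]
Extend $\phi_y^\pm$ smoothly to $\R$, cutting off its derivative just outside the range of $J^\pm$. This preserves the bounds up to a constant factor. The second derivatives can be bounded uniformly in $y$, by a constant depending on the path.

For $g\in C^1([0,\tau])$, let $\mathcal J_y^\pm[g]$ solve
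\[
\partial_t\mathcal J=(\phi_y^\pm(\mathcal J)-g)\mathcal J,\qquad \mathcal J(0)=1.
\]
The maps $\mathcal J_y^\pm:C^1\to C^2$ are Lipschitz on bounded sets, uniformly in $y$, and $\mathcal J_y^\pm[G(\cdot,y)]=J^\pm$. Using them as feedback controls in \eqref{path} defines vector fields $\mathcal V_y^\pm$ on $\mathcal X$, whose integral curves are layers. Since \eqref{path} is linear in $J$, the average of $\mathcal V_y^+$ and $\mathcal V_y^-$ at the state $(X,G)(\cdot,y)$ is the velocity of the given path.

Divide the interval into $N$ equal parts, with left ends $y_i$. Follow $\mathcal V_{y_i}^+$ on the first half of each part and $\mathcal V_{y_i}^-$ on the second. The given path satisfies the corresponding integral equation up to a uniform error $o(1)$ as $N\to\infty$. By Gronwall's lemma, the solution exists on the whole interval for large $N$ and converges to the given path. Its controls approach $J^\pm$ in $C^2$, which gives the bound on its size. It is smooth in $t$: the system is locally well posed in each $C^{l+1}\times C^l$, and the highest derivatives enter linearly, so they remain bounded by induction on $l$.

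(ii) Let $(\xi,g)$ be the discrepancy at $a$. Take smooth functions $\chi_1,\chi_2$ with $\chi_1(a)=1$, $\chi_1(b)=0$, $\chi_2(a)=\chi_2(b)=0$, and $\chi_2>0$ on $(a,b)$. Set
\[
X^1=X^*+\chi_1(y)\xi(t),\qquad X=X^1+\chi_2(y)v(t),\qquad v(0)=0,
\]
and define $J,G$ by \eqref{path}. Since $\int\chi_2\chi_2'=0$, the required value of $G$ at $b$ is attained if
\[
v'\int_a^b\chi_2\,\partial_yX^1+v\int_a^b\chi_2'\,\partial_tX^1
=\frac g\alpha+\int_a^b\bigl(\partial_tX^*\partial_yX^*-\partial_tX^1\partial_yX^1\bigr).
\]
This is a linear equation with positive leading coefficient. Its solution is smooth and tends to zero in $C^2$ as $(\xi,g)\to0$ in $\mathcal X$.
\end{proof}

\begin{proposition}\label{layers}
There are disjoint intervals $I_l\subset\T\setminus E$, $l\ge1$, covering $\T\setminus E$ up to a null set, and smooth laws $\phi_l$ with $\sup|\phi_l|\to0$ and $|\phi_l'|\le C$, with the following property. For each $j\ge j_*$ there is a periodic path $\mathcal R_j$ on the time interval $[0,t_{j-1}]$ such that:
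\begin{itemize}
\item its size is at most $1/2$, and it agrees with the target, control included, almost everywhere on $E$;
\item finitely many $I_l$, covering $\T\setminus E$ up to measure $16^{-j}$, are layers of $\mathcal R_j$ with laws $\phi_l$.
\end{itemize}
\end{proposition}

\begin{proof}
We argue by induction, starting from the target as $\mathcal R_{j_*-1}$. The path $\mathcal R_j$ will differ from the target in finitely many components $(a,b)$ of $\T\setminus E$. In each, it consists of layers on $[a,a']$, a connecting piece on $[a',a'']$, and the target on $[a'',b]$, where $a''<b$. Outside the layers its size will be at most $2^{-j/2}$.

Restrict $\mathcal R_{j-1}$ to the time interval $[0,t_{j-1}]$. Choose initial segments $(a,b']$, with $b'<b$, of finitely many components. Take them to contain all previous modifications and to cover $\T\setminus E$ up to measure $16^{-j}$. Keep the existing layers, and apply Lemma \ref{chatter}(i) to the rest of each segment, with $w=2^{-(j-1)/2}$. The new state at $b'$ is as close to the target as we wish. Lemma \ref{chatter}(ii) joins it to the target at $(b'+b)/2$. Since the target has size $O(j^C2^{-j})$, the connecting piece can be given size at most $2^{-j/2}$.

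This defines $\mathcal R_j$. Finitely many layers were added, with size and $\sup|\phi|$ at most $C2^{-j/2}$. For $j_*$ large, enumerating all the layers proves the proposition.
\end{proof}

We can now define the data. Let $a_l=100^{-l}$. Set $\rho_0=a_l$ on $I_l$ and $\rho_0=1$ elsewhere. Set $P(0)=0$ and
\begin{equation}\label{defP}
P(\rho)=(\rho-3)_+^\gamma+f(-\log\rho)+\sum_{l\ge1}\phi_l(a_l/\rho)\,\chi\bigl(\log(a_l/\rho)\bigr).
\end{equation}
The terms have disjoint supports. The sum is smooth on $(0,\infty)$ and tends to $0$ at the vacuum. The properties of $f$ give (i) and (ii) of Theorem \ref{th2}.

\subsection{Every weak solution would follow the scheme}

Suppose that $(\rho,u)$ is a weak solution on $[0,T]$ for these data, with $S=0$. By Lemma \ref{bounded}, $\rho$ and $\dv u$ are bounded. Let $X$ and $J$ be the flow and Jacobian of Lemma \ref{DL}(iii), and reduce $T$ so that $|\log J|\le1$. By \eqref{defP}, the pressure along trajectories, $p=P(\rho_0/J)$, equals $f(\log J)$ on $E$ and $\phi_l(J)$ on $I_l$. Write $X_\#q$ for the density of the image of $q\,dy$ under $X$. Then \eqref{flux} reads
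\begin{equation}\label{lag}
G=KX_\#(pJ),\qquad \partial_tX=-\alpha^{-1}\nabla G(t,X),\qquad \partial_t\log J=p-G(t,X).
\end{equation}
Constants may now depend on the solution, but not on $j$.

\smallskip\noindent\emph{First step: comparison with $\mathcal R_j$.} Fix a large $j$, with $t_{j-1}\le T$. Denote by bars the quantities of $\mathcal R_j$, with $\bar G$ expressed in Eulerian variables and $\bar X$ acting on the first coordinate only. By \eqref{path}, its velocity is $\bar u=-\alpha^{-1}\partial_x\bar G$, and $\bar G-\alpha^{-1}\partial_x^2\bar G=\bar p\circ\bar X^{-1}$. So the barred quantities also satisfy \eqref{lag}. The bound on the size shows that $\bar p$ is bounded and that $\bar u,\bar G$ are Lipschitz, uniformly in $j$. Put
\[
Z=\log J-\log\bar J,\qquad Y=\|Z\|+\|X-\bar X\|+4^{-j}.
\]
On $E$ we have $\bar p=0$, and $Z=\log J-\log J^*$ does not depend on $j$. Proposition \ref{layers} gives $\|(p-\bar p)\one_{E^c}\|\le CY$. Using Lemma \ref{push}, we deduce
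\begin{equation}\label{Gdiff}
\|G-\bar G-KX_\#(\one_EpJ)\|_{H^1}\le CY.
\end{equation}
Subtracting the two copies of \eqref{lag} then gives, on $[0,t_{j-1}]$,
\begin{equation}\label{Ydot}
\|\partial_tZ\|+\|\partial_t(X-\bar X)\|\le CY+C\|p\one_E\|.
\end{equation}

\smallskip\noindent\emph{Second step: the pressure on $E$.} During any step $i\ge j$, \eqref{fb} and \eqref{steer} imply
\begin{equation}\label{pramp}
|p|\le Ci^22^{-i}+C|Z|\qquad\text{on }E,
\end{equation}
as one sees by separating $|Z|\le b_i$ from $|Z|>b_i$. On the plateau of a move with profile $F$, let $\psi=2^{-i}\tau_i^{-1}F(y,2^iZ)\one_E$. Then
\begin{equation}\label{pplat}
|p-\psi|\le C2^{-i}+C|Z|\qquad\text{on }E.
\end{equation}
Indeed, where $|2^iZ|\le i^2$ the particle is in the intended bump, and we use \eqref{steer} and the Lipschitz bound $i^2$. Elsewhere we use \eqref{pramp} and $|\psi|\le i^22^{-i}\le|Z|$.

On a plateau $\int\|\psi\|\,dt\le\Lambda_i2^{-i}$, and a ramp lasts $i^{-4}$. Hence \eqref{Ydot} and Gronwall's lemma give
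\begin{equation}\label{Ybound}
Y\le C2^{-j}R_j\quad\text{on }[0,t_{j-1}],\qquad R_j:=\sum_{i\ge j}\Lambda_i2^{j-i}.
\end{equation}

\smallskip\noindent\emph{Third step: the error in step $j$.} On a plateau of step $j$, the function $K\psi$ is $C\|\psi\|_\infty$-Lipschitz. Lemma \ref{push} and \eqref{Xstar} give
\begin{align*}
\|(KX_\#(\psi J))\circ X-K\psi\|_{L^2(E)}
&\le C\|\psi\|_\infty\bigl(\|X-y\|_{L^2(E)}+\|J-1\|_{L^2(E)}\bigr)\\
&\le CY+Cj^C4^{-j}.
\end{align*}
Combine this with \eqref{lag}, \eqref{Gdiff}, \eqref{pplat} and \eqref{Ybound}. The function $z=2^jZ|_E$ satisfies
\[
\|\partial_tz-\tau_j^{-1}LF(y,z)\|\le CR_j
\]
on each plateau. On the ramps, \eqref{Ydot} and \eqref{pramp} give $\|\partial_tz\|\le C(j^2+R_j)$.

Set $z_j=2^jZ(t_j)|_E$. Let $\mathcal M_j=\cA\Pi_k$ if $j=j_k$, and $\mathcal M_j=\cA$ otherwise. Since $\tau_j\ge j^{-2}$, the stability estimate for the six moves yields
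\begin{equation}\label{steperr}
\|z_{j-1}-\mathcal M_jz_j\|\le Ce^{6\Lambda_j}\tau_jR_j.
\end{equation}

\smallskip\noindent\emph{Conclusion.} By \eqref{J1},
\[
R_j\le5+\Gamma_k2^{j-j_k}\qquad\text{for }j_{k-1}<j\le j_k.
\]
In particular $R_{j_k+1}\le6$, so $w_k=z_{j_k}$ is bounded by \eqref{Ybound}. Since $\cA$ is nonexpansive, summing \eqref{steperr} over $j_{k-1}<j\le j_k$ gives
\[
\|w_{k-1}-\cA^{j_k-j_{k-1}}\Pi_kw_k\|\le C\sum_{j>j_{k-1}}\sigma_j+Ce^{8\Gamma_k}\hat\sigma_{j_k}\le C\,\Theta(j_{k-1}),
\]
where we used \eqref{J1} once more. This contradicts Proposition \ref{noorbit} and proves Theorem \ref{th2}. \qed

\section{Appendix}

We collect the auxiliary results used above. The first is standard DiPerna--Lions theory \cite{DL,Li}; parts (i) and (ii) are consequences of the commutator lemma.

\begin{lemma}\label{DL}
Let $u\in L^2(0,T;H^1(\T^d))$.
\begin{itemize}
\item[(i)] Suppose that $w\in L^\infty(Q_T;\R^n)$ solves $D_tw=r\in L^1(Q_T)$ with bounded initial value $w_0$. Then $w\in C([0,T];L^1)$. For $\Phi\in C^1$, one has $D_t\Phi(w)=\nabla\Phi(w)\cdot r$ with initial value $\Phi(w_0)$.
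\item[(ii)] For $0\le\rho\in L^2(Q_T)$, the continuity equation with initial value $\rho_0\in L^1$ is equivalent to \eqref{ren} with initial values $b(\rho_0)$. It implies $\rho\in C([0,T];L^1)$ and conservation of mass.
\item[(iii)] If $\dv u$ is bounded, then $u$ has an almost everywhere defined flow $X$. With $J=\exp\int_0^t\dv u(s,X)\,ds$, one has $X_\#J=1$. Every bounded solution of the continuity equation satisfies $\rho(t,X)J=\rho_0$.
\end{itemize}
\end{lemma}

The next estimate is a variant of one due to Loeper \cite{Lo}.

\begin{lemma}\label{push}
Let $X,X'$ be maps of $\T^d$ such that $X_\#1$ and $X'_\#1$ are bounded by $M$. For bounded $q,q'$,
\[
\|KX_\#q-KX'_\#q'\|_{H^1}\le C_M\bigl(\|q-q'\|+\|q'(X-X')\|\bigr).
\]
\end{lemma}

\begin{proof}
Since $K$ maps $H^{-1}$ to $H^1$, it suffices to bound $\int(q\,\varphi(X)-q'\varphi(X'))$ for smooth $\varphi$ with $\|\varphi\|_{H^1}\le1$. Composition with $X$ or $X'$ is bounded on $L^2$, and so is the maximal operator $\mathsf M$. The claim follows from the classical inequality, recalled in the appendix of \cite{BJ1},
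\[
|\varphi(x)-\varphi(x')|\le C|x-x'|\bigl(\mathsf M|\nabla\varphi|(x)+\mathsf M|\nabla\varphi|(x')\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{bounded}
Assume \eqref{growth} with $\gamma>1$, $S=0$ and $\rho_0\in L^\infty$. Then $\rho$ and $\dv u$ are bounded for every weak solution.
\end{lemma}

\begin{proof}
Write $P$ for $P(\rho)$, and let $\rho_R=\min(\rho,R)$. For $\theta>1$, the function $b(s)=s\int_0^s\min(\sigma,R)^\theta\sigma^{-2}d\sigma$ is the sum of a linear function and an element of $\cB$. By \eqref{ren}, \eqref{flux} and conservation of mass,
\begin{equation}\label{moment}
\int b(\rho(t))+\int_0^t\!\!\int\rho_R^\theta P=\int b(\rho_0)+\int_0^t\!\!\int\rho_R^\theta\,KP.
\end{equation}
Suppose that $KP\in L^q(Q_T)$ for some $q\ge2$; this holds for $q=2$. Take $\theta=\gamma(q-1)$, use Young's inequality, and let $R\to\infty$. We find $P\in L^q(Q_T)\cap L^\infty L^{q-1}$.

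Put $\vartheta=1-1/(2d)$. Interpolation gives $P\in L^{q/\vartheta}L^a$ with $1/a\le\vartheta/q+1/(2d)$. Since the kernel $K$ is in $L^{1/\vartheta}$, we get $KP\in L^{q/\vartheta}(Q_T)$. After finitely many iterations $P\in L^\infty L^{2d}$, so $KP$ is bounded.

Then $KP-P\le C$, and \eqref{moment} yields $\|\rho(t)\|_{L^\theta}\le e^{Ct}\|\rho_0\|_{L^\theta}$, with $C$ independent of $\theta$. Hence $\rho$ is bounded, and so is $\dv u=P-KP$.
\end{proof}

\end{document}
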